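\documentclass[12pt]{IEEEtran}\onecolumn
\usepackage{amsmath,amssymb,amsthm,bm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\bm{m}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\g}{\bm{g}}
\newcommand{\w}{\bm{w}}
\newcommand{\p}{\bm{p}}
\newcommand{\uu}{\bm{u}}
\newcommand{\el}{\bm{\ell}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
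\newcommand{\out}{\operatorname{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Robust PCA on Arbitrary Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider splitting each vector of a stream, as it arrives, into a part from a low-dimensional subspace and a residual that is small in a robust loss, such as the $\ell_1$ loss, the Huber loss or a group-sparse norm. Published correctness results for this online robust principal components analysis (PCA) problem assume a model for the subspace and the outliers. We give an algorithm that needs no model. For every bounded stream, with high probability, on every time interval and at every error level, it fits essentially as many vectors as the best $r$-dimensional subspace chosen in hindsight, within a factor $1+\eps$ in the loss. Its own subspace has dimension polynomial in $r$, $1/\eps$ and a logarithmic term, independent of the ambient dimension. We also determine when such a guarantee exists. For a family of monotone norms, the factor $1+\eps$ is attainable exactly when the family does not contain arbitrarily large copies of $\ell_\infty$. For every other family the best factor is $\sqrt r$, up to logarithms.
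\end{abstract}

\section{Introduction}

PCA finds the $r$-dimensional subspace that is closest to a set of data vectors in squared error. A few grossly wrong entries can change this subspace completely. Robust PCA therefore writes each data vector as a low-dimensional part plus a sparse part. In video analysis, for instance, these are the background and the foreground of a frame. When all the data are available at once, convex programming \cite{rpca,rpca2} and alternating projections \cite{altproj} recover both parts under incoherence conditions.

Many applications require each frame to be split when it arrives, using little memory, while the subspace changes. Lois and Vaswani \cite{lv} proved a correctness result for this online problem by analyzing the ReProCS algorithm of \cite{qiu}. They assume an accurate initial subspace, known change times, slow change, a dense subspace, independent coefficients, a lower bound on the outlier magnitudes, and outlier supports that keep moving. Later work \cite{norst} weakened these conditions but kept a model of the same kind. Such conditions are hard to check on data, and the theorems say nothing when one of them fails.

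Ordinary PCA needs no model, even online: one can compete with the best subspace on every input \cite{wk,blvz}. In this work we ask whether the same is true of robust PCA, and for which losses.

\subsection{Contributions}

Our main result, Theorem \ref{main}, gives a positive answer for a class of convex losses that includes the $\ell_1$, Huber and group-sparse losses. The algorithm starts from the zero subspace and is not told when the data change. It commits to a subspace before it sees each frame. On every interval, and for every threshold $\nu$ above a chosen tolerance, the number of frames on which its loss exceeds $(1+\eps)\nu$ is essentially no larger than the number that the best $r$-dimensional subspace fails to fit within $\nu$. This single inequality controls the total loss, its quantiles, and the loss after discarding frames that are wholly corrupted.

The price is dimension. The algorithm uses a subspace of dimension polynomial in $r$, and is excused on that many frames per interval. The earlier online guarantee for the entrywise $\ell_1$ loss on arbitrary data \cite{wy} also increases the dimension, but loses a power of $r$ in the error.

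Our second result, Theorem \ref{lower}, shows that the condition we place on the loss is necessary, even with unlimited computation. The two results classify all families of monotone norms (Corollary \ref{dich}): the best online factor is either $1+\eps$ or about $\sqrt r$.

The main new tool is Lemma \ref{key}. It shows that the dual certificates of the frames that were fitted badly, rescaled coordinate by coordinate, supply the directions that the frames themselves do not.

\subsection{Notation}

Vectors and matrices are bold, and sets and subspaces are calligraphic. A prime denotes the transpose, and $\x(i)$ is the $i$th entry of $\x$. Absolute values, minima, quotients and inequalities of vectors are taken entrywise, with $0/0=0$. The entrywise product is $\x\circ\y$. The dual of a norm $\|\cdot\|$ is $\|\cdot\|_*$, and $\dist$ is the distance in $\|\cdot\|$. A function $F$ on $\R^n$ is \emph{monotone} if $|\x|\le|\y|$ implies $F(\x)\le F(\y)$. The dual of a monotone norm is monotone, so $\ip{|\g|}{|\x|}\le\|\g\|_*\|\x\|$. Time intervals consist of integers.

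\subsection{Organization}

Section \ref{problem} defines the problem. Section \ref{results} states the results and the algorithm. Section \ref{examples} gives examples, and Section \ref{discussion} compares with earlier work. Sections \ref{proof} and \ref{lowerproof} prove the upper and lower bounds, with some steps deferred to the appendices. Section \ref{conclusions} concludes.

\section{Problem Definition and Assumptions}\label{problem}

Frames $\m_1,\dots,\m_T\in\R^n$ arrive one at a time. Before seeing $\m_t$, the algorithm holds a subspace $\hat\Ss_{t-1}$. It then outputs
\[
\hat\el_t\in\arg\min_{\el\in\hat\Ss_{t-1}}F(\m_t-\el),\qquad \hat\x_t=\m_t-\hat\el_t .
\]
The \emph{loss} $F:\R^n\to[0,\infty)$ is convex and monotone, and vanishes exactly at $\bm0$.

\subsection{The Data and the Benchmark}

The frames are an arbitrary sequence, fixed before the algorithm tosses its coins and normalized so that $F(\m_t)\le1$. For a subspace $\Ss$, an interval $\I\subseteq[1,T]$ and a threshold $\nu$, let
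\[
F_t(\Ss):=\min_{\el\in\Ss}F(\m_t-\el),\qquad
\out_r(\I,\nu):=\min_{\dim\Ss\le r}\big|\{t\in\I:F_t(\Ss)>\nu\}\big| .
\]
Thus $\out_r(\I,\nu)$ is the least number of frames that must be discarded from $\I$ before a single $r$-dimensional subspace fits the rest within $\nu$. If $\m_t=\el_t+\x_t$ with $\el_t\in\Ss$, as in \cite{lv}, then $F_t(\Ss)\le F(\x_t)$.

\subsection{The Condition on the Loss}

\begin{definition}
For a monotone norm and an integer $k\ge1$, let
\[
\beta_k:=\max\Big\{\frac1k\sum_{j=1}^k\|\x_j\| : \x_1,\dots,\x_k\text{ have disjoint supports and }\Big\|\sum_j\x_j\Big\|\le1\Big\}.
\]
\end{definition}

This coefficient measures how much a vector shrinks when it is cut into $k$ pieces. We always have $1/k\le\beta_k\le1$. For the $\ell_p$ norm and $k\le n$, $\beta_k=k^{-1/p}$. The value $\beta_k=1$ means that $k$ disjoint vectors span a copy of $\ell_\infty^k$.

For $\nu>0$, let $\|\cdot\|_{(\nu)}$ be the monotone norm whose unit ball is $\{\x:F(\x)\le\nu\}$. If $F$ is itself a norm, this is $F/\nu$.

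\begin{definition}
Let $q\ge1$. The loss $F$ is \emph{$q$-regular} if $F(a\x)\le a^qF(\x)$ for all $a\ge1$ and all $\x$, and every norm $\|\cdot\|_{(\nu)}$ satisfies $\beta_k\le2k^{-1/q}$ for all $k$.
\end{definition}

The $\ell_1$ loss is $1$-regular. The Huber and group-sparse losses are $2$-regular (Section \ref{examples}).

\section{Main Result}\label{results}

\subsection{Main Result}

\begin{theorem}\label{main}
Let $F$ be $q$-regular, $r\ge1$, $0<\eps\le1$ and $0<\delta\le1/2$. There are an absolute constant $C$ and an integer
\[
D\le\Big(\frac{2qr\log_2(2T/\delta)}{\eps}\Big)^{Cq^2}
\]
for which Algorithm \ref{alg} has the following properties. It keeps $\dim\hat\Ss_t\le D$ and stores $O(nD)$ numbers. For each frame it solves at most $D$ convex regression problems in at most $D$ unknowns, and performs $O(nD)$ other operations.

Fix any frames with $F(\m_t)\le1$. For each interval $\I$, fix any subspace $\Ss_\I$ of dimension at most $r$. Then, with probability at least $1-\delta$, the following hold for all intervals $\I\subseteq[1,T]$.
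\begin{enumerate}
\item For every $\nu\ge\delta$,
\begin{equation}\label{count}
\big|\{t\in\I:F(\hat\x_t)>(1+\eps)\nu\}\big|\le(1+\eps)\out_r(\I,\nu)+D .
\end{equation}
\item All but $\eps|\I|+D$ of the times $t\in\I$ satisfy
\[
F(\hat\x_t)\le(1+\eps)\max\{F_t(\Ss_\I),\delta\}.
\]
\item There is a set $\mathcal E$ of at most $D$ times such that
\[
\sum_{t\in\I\setminus\mathcal E}F(\hat\x_t)\le(1+\eps)^2\min_{\dim\Ss\le r}\sum_{t\in\I}F_t(\Ss)+2\delta|\I| .
\]
\end{enumerate}
\end{theorem}

The number $D$ plays the role of the delay after a subspace change. It depends neither on $n$ nor on the number of changes. The tolerance $\delta$ enters it only through a logarithm.

The exceptional frames can be removed if we only ask that the whole output have low rank. This is the online low-rank approximation problem.

\begin{corollary}\label{lowrank}
Under the same hypotheses, a variant of Algorithm \ref{alg} outputs $\hat\el_t$ at time $t$ so that, with probability at least $1-\delta$, the matrix $[\hat\el_1,\dots,\hat\el_T]$ has rank at most $D^2$ and
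\[
\sum_{t=1}^TF(\m_t-\hat\el_t)\le(1+\eps)^2\min_{\dim\Ss\le r}\sum_{t=1}^TF_t(\Ss)+2\delta T .
\]
\end{corollary}

Without regularity, a factor of about $\sqrt r$ is still possible.

\begin{prop}\label{anynorm}
Let $F$ be any norm. A variant of Algorithm \ref{alg} satisfies conclusion 1 of Theorem \ref{main} with $(1+\eps)\nu$ replaced by $A\nu$, where $A=O\big(\sqrt{r\log(2T/\eps\delta)}\big)$ and $D=r\cdot\mathrm{poly}(\log(2T/\delta),1/\eps)$.
\end{prop}

The next theorem is the converse.

\begin{theorem}\label{lower}
Consider a monotone norm and integers $r,k,N\ge1$ with $20\le N\le\sqrt{k\beta_k/2}$. There is a random stream of $N$ frames, each of norm at most $1$, with these properties.
\begin{enumerate}
\item All the frames lie within distance $\gamma:=2\sqrt{(\ln N)/r}$ of one subspace of dimension at most $r$.
\item Every online algorithm with $\dim\hat\Ss_t\le N/10$ has, with probability at least $0.98$, $\|\hat\x_t\|\ge\beta_k/2$ for all $t$.
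\end{enumerate}
\end{theorem}

\begin{corollary}\label{dich}
For every family of monotone norms, on spaces of any dimensions, exactly one of the following holds.
\begin{enumerate}
\item The supremum of $\beta_k$ over the family is less than $1$ for some $k$. Then all the norms are $q$-regular for one $q$, and Theorem \ref{main} applies.
\item The supremum is $1$ for every $k$. Then any online algorithm that satisfies conclusion 1 of Theorem \ref{main} for the whole family, with $A\nu$ in place of $(1+\eps)\nu$ and with $\dim\hat\Ss_t\le D\le\mathrm{poly}(r,\log(T/\delta))$, needs $A=\Omega(\sqrt{r/\log r})$. This holds already for $T$ and $1/\delta$ polynomial in $r$, where Proposition \ref{anynorm} gives $A=O(\sqrt{r\log r})$ for fixed $\eps$.
\end{enumerate}
\end{corollary}

\subsection{The Algorithm}

The algorithm combines many copies of one routine, which we call a \emph{tracker}. A tracker has a level $\nu$ and tries to fit frames within that level. It learns only from a random sample of the frames that it misses.

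Its subspace has two parts. The first, $\W$, is spanned by a few frames and gives a rough fit. The second is spanned by rescaled dual certificates. For the $\ell_1$ loss, a certificate is essentially the sign pattern of a residual. The rescaling multiplies each coordinate by the accumulated size of the rough residuals there, and divides it by the accumulated size of the certificates.

Let $\eps_0=\eps/(4q)$. The levels are $\nu_i=\delta(1+\eps_0)^i$ for $0\le i<H$, where $\nu_{H-1}$ is the first one that is at least $1$. Set
\[
L=\Big\lceil10\log_2\frac{2TH}\delta\Big\rceil,\quad
\eta=\frac{\eps}{80H},\quad
\alpha=2+\sqrt{rL},\quad
d=\Big\lceil\frac{10rL}\eta\Big\rceil,\quad
Z=\frac{2(\alpha+1)d}{\eps_0\eta}.
\]
Let $K$ be the least positive integer with
\begin{equation}\label{Kdef}
K^{1/q}\ge2(8Z)^{q+2}(2+\ln K),
\end{equation}
and put $\pi=4rL/(\eta K)$ and $D=2HL^2K$. Since $K\ge d$, we have $\pi\le1$ and $\eta K\ge2L$. Since $2+\ln K\le2qK^{1/(2q)}$, we have $K\le\lceil(8Z)^{4q(q+1)}\rceil$. This gives the bound on $D$ in Theorem \ref{main}.

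\begin{algorithm}[ht]
\caption{Tracking with rescaled certificates}\label{alg}
A \emph{block} is an interval $[a2^b+1,(a+1)2^b]\subseteq[1,T]$ with integers $a,b\ge0$. On each block, run one tracker for each level $\nu_i$. Let $\hat\Ss_{t-1}$ be the sum of the subspaces $\U$ held, just before frame $t$, by the trackers whose block contains $t$.

\medskip
\emph{Tracker of level $\nu$.} Norms and distances refer to $\|\cdot\|_{(\nu)}$. The tracker works in epochs $j=0,1,\dots$. An epoch starts with $\W=\{\bm0\}$, $s=0$ and $\p_0=\bm\mu_0=\bm0$. It ends when $K$ frames have been selected in it. At all times
\[
\U=\W+\operatorname{span}\{\p_\tau\circ\g_\tau/\bm\mu_s:1\le\tau\le s\}.
\]
On receiving $\m_t$:
\begin{enumerate}
\item If $\dist(\m_t,\U)>1+\eps_0$, the frame is \emph{missed}. A missed frame is \emph{selected} with probability $2^{-j}$. If the frame is not selected, do nothing more.
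\item Let $\w$ be $\m_t$ minus a nearest point of $\W$.
\item If $\|\w\|>\alpha$, the frame is \emph{far}. With probability $\pi$, add $\m_t$ to $\W$.
\item If $\|\w\|\le\alpha$, the frame is \emph{near}. Take a dual solution $\g$ of the regression in step 1, so that
\[
\|\g\|_*\le1,\qquad \g\perp\U,\qquad \ip{\g}{\m_t}=\dist(\m_t,\U).
\]
Increase $s$ by one, and set $\w_s=\w$, $\g_s=\g$, $\p_s=\p_{s-1}+|\w|$ and $\bm\mu_s=\bm\mu_{s-1}+|\g|$.
\end{enumerate}
\end{algorithm}

Each selected frame adds at most one vector to a tracker, so $\dim\U\le K$. At most $HL$ trackers are active at a time. The dimension, memory and time claims of Theorem \ref{main} follow.

\section{Examples}\label{examples}

\subsection{Regular Losses}

\begin{example}[Entrywise losses]
Let $F(\x)=\sum_if_i(\x(i))$, where each $f_i$ is even and convex, vanishes exactly at $0$, and satisfies $f_i(az)\le a^qf_i(z)$ for $a\ge1$. Then $F$ is $q$-regular.
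\end{example}

\begin{proof}
Let the $\x_j$ be nonzero and disjoint, with $F(\sum_j\x_j)=\sum_jF(\x_j)\le\nu$. Put $a_j=\|\x_j\|_{(\nu)}\le1$. Then $\nu=F(\x_j/a_j)\le a_j^{-q}F(\x_j)$. Hence $\sum_ja_j^q\le1$, and H\"older's inequality gives $\beta_k\le k^{-1/q}$.
\end{proof}

This covers the $\ell_1$ loss used by GRASTA \cite{grasta}, with $q=1$. With $q=2$ it covers the Huber loss $\min_{\y}\frac12\|\x-\y\|_2^2+\lambda\|\y\|_1$, which models outliers together with dense noise and is the data term in \cite{feng,mateos}.

\begin{example}[Structured outliers]
Let $F(\x)=\sum_{\mathcal G}c_{\mathcal G}\|\x_{\mathcal G}\|_2$, with positive weights and possibly overlapping groups $\mathcal G$ that cover all coordinates, such as image patches. Each term satisfies $\sum_{j\le k}\|(\x_j)_{\mathcal G}\|_2\le\sqrt k\,\|\sum_j(\x_j)_{\mathcal G}\|_2$ for disjoint $\x_j$. So $F$ is $2$-regular.
\end{example}

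\subsection{Data Models}

The algorithm is the same in all of the following cases.

\begin{example}[Jumps and ruined frames]
Suppose that $\m_t=\el_t+\x_t$, and that the $r$-dimensional subspace containing $\el_t$ jumps arbitrarily at unknown times. Suppose that on a segment between jumps, $F(\x_t)\le\nu$ except on $b$ frames, where $\nu\ge\delta$. By \eqref{count}, $F(\hat\x_t)\le(1+\eps)\nu$ on that segment except on $(1+\eps)b+D$ frames.
\end{example}

\begin{example}[Change at every time]
Let $F$ be a regular norm and $F(\x_t)\le\nu$, where $\nu\ge\delta$. Suppose there are $r$-dimensional subspaces $\Ss_a$ with $\dist(\el_t,\Ss_a)\le(t-a)\Delta$ for all $t\ge a$. On an interval $\I$ of length $\lceil D/\eps\rceil$ we have $\out_r(\I,\nu+\Delta D/\eps)=0$. So all but an $\eps$ fraction of its frames satisfy $F(\hat\x_t)\le(1+\eps)(\nu+\Delta D/\eps)$.
\end{example}

When the outlier positions are random, a good fit also implies that $\el_t$ itself is recovered accurately on average. No denseness is needed.

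\begin{corollary}\label{recover}
Let $F(\x)=\|\x\|_1/n$, and let $\el_t\in[-1,1]^n$ be arbitrary. Form $\m_t$ by overwriting each entry, independently with probability $\rho<1/2$, by a value in $[-1,1]$ fixed in advance. With probability at least $1-2\delta$, on every interval $\I$ on which the $\el_t$ span at most $r$ dimensions, all but $\eps|\I|+D$ frames satisfy
\[
\frac1n\sum_i\min\{|\hat\el_t(i)-\el_t(i)|,2\}\le\frac{2\eps+2\delta+4\xi}{1-2\rho},
\qquad \xi:=\sqrt{\frac{(D+2)\ln(n+1)+\ln(T/\delta)}n}.
\]
\end{corollary}

\section{Discussion of Main Result and Comparison with Other Works}\label{discussion}

The results of \cite{lv,norst} recover the outlier supports exactly and return a subspace of dimension $r$. Theorem \ref{main} does not imply them. Without a model the two parts of a frame are not identifiable, so our conclusion concerns the loss. What we gain is that the conclusion holds on every input.

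The theorem has other limitations. Since the loss is convex, very large outliers in most frames inflate the benchmark. The bound on $D$ is large: for the $\ell_1$ loss and $r\le T$ it is $r^{9/2}\mathrm{poly}(\log(2T/\delta),1/\eps)$. We have not tested the algorithm numerically. Some increase in dimension is to be expected, because with rank exactly $r$ a constant factor is conditionally hard even offline for $\ell_p$ with $1<p<2$ \cite{ban}.

Online guarantees on arbitrary data are known for Euclidean residuals. For squared error there are regret bounds \cite{wk} and relative error bounds with increased rank \cite{blvz}. The closest work is that of Woodruff and Yasuda \cite{wy}. They obtain the factor $1+\eps$ online for sums of powers of Euclidean distances, and a factor that is a power of $r$ for the entrywise $\ell_1$ loss. Their subspace is spanned by frames. Song, Woodruff and Zhong \cite{swz} showed that for $\ell_1$, no span of $\mathrm{poly}(r)$ frames can in general beat the factor $r^{1/2-o(1)}$. This is why our tracker needs its second part. A benchmark that discards whole frames was studied offline, for squared error, in \cite{bk}.

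For the offline problem with increased rank, polynomial-time algorithms reach the factor $\tilde O(\sqrt r)$ for $\ell_1$ in \cite{mw}, and the factors $O(r)$ for the Huber loss and $1+\eps$ for $\ell_p$, $2<p<\infty$, in \cite{wy}. Approximation schemes for small $r$ are given in \cite{ban,mw,abh}. The online problem does not reduce to the offline one, since Theorem \ref{lower} applies to algorithms that can solve every offline problem exactly.

Several of our ingredients are known.
\begin{itemize}
\item Sampling badly served points at a decreasing rate follows \cite{meyerson,blvz}.
\item The determinant argument in Lemma \ref{far} is the one used for online leverage scores \cite{cmp}, and its factor $\sqrt r$ parallels \cite{mw,wy}.
\item Dyadic blocks are a standard way to cover all intervals \cite{dgs}.
\item Directions derived from the gradient of the loss are used offline in \cite{brw}. Dividing by accumulated gradient sizes resembles AdaGrad \cite{adagrad}.
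\item The decay of $\beta_k$ is a lower estimate in the sense of Banach lattice theory. The alternative between such an estimate and copies of $\ell_\infty^k$ is classical \cite{lt}.
\item Theorem \ref{lower} uses the familiar low-rank approximation of the identity matrix by nearly orthogonal vectors; see \cite{alon}.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix one tracker, write $\|\cdot\|$ for its norm, and fix a subspace $\Ss$ with $\dim\Ss\le r$. Call a frame \emph{good} if $\dist(\m_t,\Ss)\le1$, that is, if $F_t(\Ss)\le\nu$. Otherwise call it \emph{bad}. Convexity gives $F(\delta\m_t)\le\delta\le\nu$, so $\|\m_t\|\le1/\delta$.

We show that few of the frames selected in an epoch are good. They are a random sample of the missed frames, so few missed frames are good.

\subsection{Three Main Lemmas}

The first lemma handles far frames. It is proved in Appendix \ref{farproof}.

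\begin{lem}\label{far}
Consider a sequence of good frames in which each is at distance more than $\alpha$ from the span of the earlier ones. It has at most $rL$ members.
\end{lem}

The second lemma handles near frames. It is deterministic and holds for all subspaces at once.

\begin{lem}\label{key}
Let $\|\cdot\|$ be a monotone norm. For $1\le s\le K$, let $\|\w_s\|\le\alpha$ and $\|\g_s\|_*\le1$, and put $\p_s=\sum_{\tau\le s}|\w_\tau|$ and $\bm\mu_s=\sum_{\tau\le s}|\g_\tau|$. Suppose that
\begin{equation}\label{orth}
|\ip{\g_s}{\p_\tau\circ\g_\tau/\bm\mu_{s-1}}|\le1/K\qquad\text{for all }\tau<s .
\end{equation}
Then for every subspace $\mathcal V$ of dimension at most $d$ and every integer $k\ge1$,
\begin{equation}\label{keybound}
\sum_{s:\,\dist(\w_s,\mathcal V)\le1}\max\{\ip{\g_s}{\w_s}-1,0\}
\le K(\alpha+1)d\Big(2\beta_k+\sqrt{6k\beta_K(2+\ln K)}\Big).
\end{equation}
\end{lem}

The third lemma combines the first two with the sampling. It is proved in Appendix \ref{trackerproof}.

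\begin{lem}\label{tracker}
Run the tracker on at most $T$ frames, of which $B$ are bad. With probability at least $1-4Te^{-L}$, it selects at most $KL$ frames, and at most $80\eta B$ good frames are missed without being selected.
\end{lem}

Appendix \ref{mainproof} deduces the theorem from Lemma \ref{tracker}. The rest of this section proves Lemma \ref{key}.

\subsection{A Lemma for Proving Lemma \ref{key}}

The coefficient $\beta_k$ is defined through disjoint vectors, but it also controls overlapping ones.

\begin{lem}\label{spread}
Let $\|\cdot\|$ be a monotone norm.
\begin{enumerate}
\item For any $\x_1,\dots,\x_k$, we have $\sum_j\|\x_j\|\le k\beta_k\big\|\sum_j|\x_j|\big\|$.
\item If $\bm0\le\x_s\le\uu$ for $1\le s\le K$ and $\sum_s\x_s\le\frac K{2k}\uu$, then $\sum_s\|\x_s\|\le2K\beta_k\|\uu\|$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $\bm z=\sum_j|\x_j|$. Assign each coordinate $i$ in the support of $\bm z$ to a random index, choosing $j$ with probability $|\x_j(i)|/\bm z(i)$. Let $\y_j$ be the restriction of $\bm z$ to the coordinates assigned to $j$. The $\y_j$ are disjoint, their sum is $\bm z$, and $\E\y_j=|\x_j|$. By Jensen's inequality, $\sum_j\|\x_j\|\le\E\sum_j\|\y_j\|\le k\beta_k\|\bm z\|$.

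2) Draw $s_1,\dots,s_k$ independently and uniformly from $\{1,\dots,K\}$. With entrywise products, let
\[
\bm a_j=\x_{s_j}/\uu,\qquad \y_j=\uu\circ\bm a_j\circ\prod_{l\ne j}(\bm1-\bm a_l).
\]
For numbers $a_j\in[0,1]$, the sum $\sum_ja_j\prod_{l\ne j}(1-a_l)$ is the probability of exactly one success in independent trials. Hence $\sum_j\y_j\le\uu$, and part 1 gives $\sum_j\|\y_j\|\le k\beta_k\|\uu\|$. Every entry of $\E\bm a_l$ is at most $1/(2k)$, so
\[
\E[\y_j\mid s_j]\ge\Big(1-\frac1{2k}\Big)^{k-1}\x_{s_j}\ge\tfrac12\x_{s_j}.
\]
By Jensen's inequality and monotonicity, $\E\|\y_j\|\ge\frac1{2K}\sum_s\|\x_s\|$. Summing over $j$ proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

The vectors of $\mathcal V$ may be large on coordinates where the weights $\p_s$ are small, and there \eqref{orth} says little. We first damp those coordinates and show that this costs little. We then show that the certificates are nearly orthogonal to what remains.

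\emph{Step 1: damping.} By Auerbach's lemma \cite{lt}, $\mathcal V$ has a basis of unit vectors $\uu_l$ in which every $\bm v\in\mathcal V$ has all coefficients at most $\|\bm v\|$ in absolute value. Put
\[
\uu=(\alpha+1)\sum_l|\uu_l|,\qquad\bm\theta=\frac K{2k}\uu ,
\]
so that $\|\uu\|\le(\alpha+1)d$. For every $s$, define vectors $\bm\lambda_s$ and $\x_s$ by
\[
\big(\bm\lambda_s(i),\x_s(i)\big)=
\begin{cases}
\big(\p_s(i)/\bm\theta(i),\ \min\{|\w_s(i)|,\uu(i)\}\big)&\text{if }\p_s(i)<\bm\theta(i),\\
(1,\ 0)&\text{otherwise.}
\end{cases}
\]
For a fixed $i$, the first case occurs on an initial segment of indices $s$, and the sum of $|\w_s(i)|$ over that segment is at most $\bm\theta(i)$. Thus $\sum_s\x_s\le\bm\theta$. Part 2 of Lemma \ref{spread} gives
\begin{equation}\label{damp}
\sum_s\|\x_s\|\le2K\beta_k(\alpha+1)d .
\end{equation}

Suppose that $\w_s=\bm v_s+\bm e_s$ with $\bm v_s\in\mathcal V$ and $\|\bm e_s\|\le1$. Then $\|\bm v_s\|\le\alpha+1$, so $|\bm v_s|\le\uu$. We have
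\[
\w_s-\bm\lambda_s\circ\bm v_s=\bm e_s+(\bm1-\bm\lambda_s)\circ\bm v_s=\bm\lambda_s\circ\bm e_s+(\bm1-\bm\lambda_s)\circ\w_s .
\]
Together, the two expressions give $|\w_s-\bm\lambda_s\circ\bm v_s|\le|\bm e_s|+\x_s$. Expanding $\bm v_s$ in the basis, we obtain
\begin{equation}\label{gain}
\ip{\g_s}{\w_s}-1\le\|\x_s\|+(\alpha+1)\sum_l|\ip{\g_s}{\bm\lambda_s\circ\uu_l}| .
\end{equation}

\emph{Step 2: a potential.} Fix $l$, and let $\sigma_s\in\{\pm1\}$ be the sign of $\ip{\g_s}{\bm\lambda_s\circ\uu_l}$. For a coordinate $i$ and a real number $z>0$, let
\[
G_s(i,z)=\sum_{\tau\le s}\sigma_\tau\g_\tau(i)\,1\{z\le\p_\tau(i)\},\qquad
\Phi_s=\sum_i\int_0^\infty\frac{G_s(i,z)^2}{\bm\mu_s(i)}\,dz .
\]
Note that $|G_s(i,z)|\le\bm\mu_s(i)$, and that $G_s(i,z)=0$ for $z>\p_s(i)$. The variable $z$ absorbs the dependence of $\bm\lambda_s$ on time. Indeed, where $\bm\theta(i)>0$,
\[
\bm\lambda_s(i)=\frac1{\bm\theta(i)}\int_0^{\bm\theta(i)}1\{z\le\p_s(i)\}\,dz ,
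\]
and where $\bm\theta(i)=0$ we have $\uu_l(i)=0$. By Cauchy--Schwarz,
\[
\sum_s|\ip{\g_s}{\bm\lambda_s\circ\uu_l}|
=\sum_i\frac{\uu_l(i)}{\bm\theta(i)}\int_0^{\bm\theta(i)}G_K(i,z)\,dz
\le\Big(\sum_i\frac{\bm\mu_K(i)\uu_l(i)^2}{\bm\theta(i)}\Big)^{1/2}\Phi_K^{1/2}.
\]
Now $|\uu_l(i)|/\bm\theta(i)\le2k/(K(\alpha+1))$ and $\ip{\bm\mu_K}{|\uu_l|}\le K$. Therefore
\begin{equation}\label{cs}
\sum_s|\ip{\g_s}{\bm\lambda_s\circ\uu_l}|\le\sqrt{2k\Phi_K/(\alpha+1)} .
\end{equation}

\emph{Step 3: the increments.} For real numbers $G,\mu,b$ with $|G|\le\mu$,
\[
\frac{(G+b)^2}{\mu+|b|}\le\frac{G^2}\mu+\frac{2Gb}\mu+\frac{3b^2}{\mu+|b|}.
\]
For $\mu=0$ this is clear. For $\mu>0$ it follows by expanding the square, since $2Gb/(\mu+|b|)$ and $2Gb/\mu$ differ by at most $2b^2/(\mu+|b|)$.

Apply this with $G=G_{s-1}(i,z)$, $\mu=\bm\mu_{s-1}(i)$ and $b=\sigma_s\g_s(i)$. Integrate over $0<z\le\p_s(i)$ and sum over $i$. Because $\p_\tau\le\p_s$ for $\tau<s$,
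\[
\int_0^{\p_s(i)}G_{s-1}(i,z)\,dz=\sum_{\tau<s}\sigma_\tau\p_\tau(i)\g_\tau(i).
\]
Writing $\bm a_s=|\g_s|/\bm\mu_s$, we get
\[
\Phi_s-\Phi_{s-1}\le2\sum_{\tau<s}\sigma_s\sigma_\tau\ip{\g_s}{\p_\tau\circ\g_\tau/\bm\mu_{s-1}}+3\ip{|\g_s|}{\p_s\circ\bm a_s}.
\]
By \eqref{orth}, the first term on the right is at most $2(s-1)/K$, whatever the signs are. Hence
\begin{equation}\label{phi}
\Phi_K\le K+3\sum_s\ip{|\g_s|}{\p_K\circ\bm a_s}.
\end{equation}

\emph{Step 4: the remaining sum.} Write $\bm a_s=\bm a_s^-+\bm a_s^+$, where $\bm a_s^-$ is the restriction of $\bm a_s$ to the coordinates with $\bm\mu_s(i)\le\bm\mu_K(i)/K$. Since $\bm a_s\le\bm1$, we have $\sum_s|\g_s|\circ\bm a_s^-\le\bm\mu_K/K$. So the vectors $\bm a_s^-$ contribute at most $\ip{\bm\mu_K}{\p_K}/K\le\|\p_K\|$ to the sum in \eqref{phi}.

For a fixed $i$, the first nonzero $\bm a_s^+(i)$ is at most $1$, and each later one is at most $\ln(\bm\mu_s(i)/\bm\mu_{s-1}(i))$. Thus $\sum_s\bm a_s^+(i)\le1+\ln K$. Part 1 of Lemma \ref{spread} gives
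\[
\sum_s\ip{|\g_s|}{\p_K\circ\bm a_s^+}\le\sum_s\|\p_K\circ\bm a_s^+\|\le K\beta_K(1+\ln K)\|\p_K\| .
\]
Since $\|\p_K\|\le\alpha K$ and $K\beta_K\ge1$, \eqref{phi} yields
\[
\Phi_K\le3(\alpha+1)K^2\beta_K(2+\ln K).
\]
So the right side of \eqref{cs} is at most $K\sqrt{6k\beta_K(2+\ln K)}$ for every $l$. The right side of \eqref{gain} is nonnegative. Summing it over $s$, and using this bound and \eqref{damp}, proves \eqref{keybound}. \hfill$\square$

\section{Proof of Theorem \ref{lower} and Corollary \ref{dich}}\label{lowerproof}

We use a standard consequence of Sauer's lemma \cite{sauer}.

\begin{fact}\label{signs}
As $\y$ ranges over a subspace of $\R^N$ of dimension at most $b$, the set $\{i:\y(i)>0\}$ takes at most $\sum_{j\le b}\binom Nj$ values. This number is at most $(N+1)^b$, and it is at most $2^{N/2}$ if $b\le N/10$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $k$ disjoint vectors that attain $\beta_k$. Each has norm at most $1$, so at least $k\beta_k/2\ge N^2$ of them have norm at least $\beta_k/2$. Label $N^2$ of these as $\x_{t,j}$, $1\le t,j\le N$. With independent uniform signs $\sigma_{t,j}$, let
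\[
\m_t=\sum_j\sigma_{t,j}\x_{t,j}.
\]
The frames have disjoint supports, and $\|\sum_t|\m_t|\|\le1$.

There are Euclidean unit vectors $\bm a_1,\dots,\bm a_N\in\R^r$ with $|\ip{\bm a_\tau}{\bm a_t}|\le\gamma$ for $\tau\ne t$. Indeed, by Hoeffding's inequality, random vectors in $\{\pm r^{-1/2}\}^r$ fail with probability at most $N(N-1)e^{-r\gamma^2/2}<1$. The vectors $\el_t=\sum_\tau\ip{\bm a_\tau}{\bm a_t}\m_\tau$ span at most $r$ dimensions, and $|\m_t-\el_t|\le\gamma\sum_\tau|\m_\tau|$. This proves the first claim.

For the second, choose $\g_{t,j}$ with $\|\g_{t,j}\|_*\le1$ and $\ip{\g_{t,j}}{\x_{t,j}}=\|\x_{t,j}\|$. By monotonicity we may take it to vanish outside the support of $\x_{t,j}$. If some $\el\in\hat\Ss_{t-1}$ has $\|\m_t-\el\|<\beta_k/2$, then $\ip{\g_{t,j}}{\el}$ has sign $\sigma_{t,j}$ for every $j$. These $N$ signs are independent of $\hat\Ss_{t-1}$. By Fact \ref{signs}, the event has probability at most $2^{-N/2}$. Finally, $N2^{-N/2}<0.02$ for $N\ge20$.
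\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Dropping the shortest vector shows that $\beta_{k+1}\le\beta_k$. Grouping the vectors shows that $\beta_{kl}\le\beta_k\beta_l$.

Suppose that $\beta_{k_0}\le c<1$ throughout the family. Choose $q\ge1$ with $k_0^{-1/q}\ge\max\{c,1/2\}$. Then
\[
\beta_k\le k_0^{-\lfloor\log_{k_0}k\rfloor/q}\le2k^{-1/q},
\]
which gives the first case.

In the second case, let $r$ be large, $\delta=1/(2r)$ and $T=N=r^{C'}$. Choose the constant integer $C'$ so large that $D\le N/10$. Take $k=4N^2$ and a norm with $\beta_k\ge1/2$. The stream of Theorem \ref{lower} has $\out_r([1,T],\gamma)=0$, and $\gamma\ge\delta$. With positive probability, the assumed guarantee holds and all $N>D$ residuals are at least $1/4$. This forces $A\gamma\ge1/4$, that is, $A\ge\frac18\sqrt{r/\ln N}$.
\end{proof}

\section{Conclusions and Future Work}\label{conclusions}

For every regular loss, an online algorithm with memory linear in $n$ can match the best $r$-dimensional subspace within $1+\eps$, on every interval of every stream. For families of monotone norms, regularity is also necessary. The main open problem is the right value of $D$. Applied to $\ell_q$, Theorem \ref{lower} shows that the exponent of $r$ must grow at least linearly in $q$, while our exponent is quadratic. For $\ell_1$ we do not know whether dimension nearly linear in $r$ suffices. Norms that are not monotone, such as total variation, also remain open.

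\appendices
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Apply Lemma \ref{tracker} to the tracker of every block and every level $\nu_i$. For each tracker, use every subspace $\Ss_\I$, and also one minimizer of $\out_r(\I,\nu_i)$ for every $\I$. There are at most $2T\cdot H\cdot2T^2$ applications. All succeed except with probability $16HT^4e^{-L}\le\delta$. Assume that they do.

If a tracker of level $\nu_i$ does not miss $\m_t$, then some $\el\in\hat\Ss_{t-1}$ has $F\big((\m_t-\el)/(1+\eps_0)\big)\le\nu_i$. Hence $F(\hat\x_t)\le(1+\eps_0)^q\nu_i$. Every interval is a disjoint union of at most $2L$ blocks, and $80\eta=\eps/H$. So for each of the subspaces $\Ss$ above,
\begin{equation}\label{level}
\big|\{t\in\I:F_t(\Ss)\le\nu_i,\ F(\hat\x_t)>(1+\eps_0)^q\nu_i\}\big|
\le\frac\eps H\big|\{t\in\I:F_t(\Ss)>\nu_i\}\big|+2KL^2 .
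\end{equation}
For $\nu\in[\delta,1]$, the first level $\nu_i\ge\nu$ satisfies
\begin{equation}\label{round}
(1+\eps_0)^q\nu_i\le(1+\eps_0)^{q+1}\nu\le e^{\eps/2}\nu\le(1+\eps)\nu .
\end{equation}

\emph{Conclusion 1.} If $\nu>1$, the left side of \eqref{count} is zero, since $F(\hat\x_t)\le F(\m_t)\le1$. Otherwise choose $i$ as in \eqref{round}, and use \eqref{level} with the minimizer of $\out_r(\I,\nu_i)$. Add the frames with $F_t(\Ss)>\nu_i$, and note that $\out_r(\I,\nu_i)\le\out_r(\I,\nu)$.

\emph{Conclusion 2.} Apply \eqref{round} with $\nu=\max\{F_t(\Ss_\I),\delta\}$. A time $t$ that violates the conclusion is then counted in \eqref{level}, with $\Ss=\Ss_\I$, for some $i$. Summing over the $H$ levels gives the bound $\eps|\I|+D$.

\emph{Conclusion 3.} Let $\mathcal E$ consist of the $\min\{D,|\I|\}$ times in $\I$ with the largest $F(\hat\x_t)$. By conclusion 1, for every $\Ss$ of dimension at most $r$ and every $\nu\ge\delta$,
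\begin{equation}\label{dominate}
\big|\{t\in\I\setminus\mathcal E:F(\hat\x_t)>(1+\eps)\nu\}\big|\le(1+\eps)\big|\{t\in\I:F_t(\Ss)>\nu\}\big| .
\end{equation}
For $\nu<\delta$ the left side is at most $|\I|$. Integrate over $\nu>0$ and multiply by $1+\eps$. \hfill$\square$

\section{Proof of Lemma \ref{far}}\label{farproof}

Suppose there are $J=rL+1\le T$ such frames, and relabel them $\m_1,\dots,\m_J$. Write $\m_j=\el_j+\bm e_j$ with $\el_j\in\Ss$ and $\|\bm e_j\|\le1$. Then $\|\el_j\|\le2/\delta$.

Let the rows of $\bm Y=[\y_1,\dots,\y_J]$ be an orthonormal basis of the row space of $[\el_1,\dots,\el_J]$. Put $\bm B=[\el_1,\dots,\el_J]\bm Y'$ and $\kappa=\delta^2/(4J)$. Then $\el_j=\bm B\y_j$, and
\[
\|\bm B\y\|\le\frac2\delta\|\bm Y'\y\|_1\le\frac{\|\y\|_2}{\sqrt\kappa}\qquad\text{for all }\y.
\]
Let $\bm A_j=\kappa\bm I+\sum_{\tau<j}\y_\tau\y_\tau'$ and $h_j=\y_j'\bm A_j^{-1}\y_j$. Since $\bm A_{J+1}=(1+\kappa)\bm I$,
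\[
\prod_{j\le J}(1+h_j)=\frac{\det\bm A_{J+1}}{\det\bm A_1}\le(1+1/\kappa)^r\le2^{rL}.
\]
So $h_j<1$ for some $j$. Put $\bm z=\bm A_j^{-1}\y_j$, and $c_\tau=\y_\tau'\bm z$ for $\tau<j$. Then
\[
\y_j=\kappa\bm z+\sum_{\tau<j}c_\tau\y_\tau,\qquad
\kappa\|\bm z\|_2^2+\sum_{\tau<j}c_\tau^2=h_j<1 .
\]
Consequently
\[
\Big\|\m_j-\sum_{\tau<j}c_\tau\m_\tau\Big\|\le\kappa\|\bm B\bm z\|+1+\sum_{\tau<j}|c_\tau|\le2+\sqrt{rL}=\alpha ,
\]
a contradiction. \hfill$\square$

\section{Proof of Lemma \ref{tracker}}\label{trackerproof}

\begin{fact}\label{coins}
Toss a bounded number of coins, where the success probability of each may depend on the past. Let $Y$ be the number of successes and $\Pi$ the sum of the success probabilities. Each of the inequalities $Y\le2\Pi+L$ and $\Pi\le2Y+2L$ fails with probability at most $e^{-L}$.
\end{fact}

\begin{proof}
A coin $X$ with success probability $a$ has $\E e^X\le e^{2a}$ and $\E e^{-X}\le e^{-a/2}$. Successive conditioning gives $\E e^{Y-2\Pi}\le1$ and $\E e^{\Pi/2-Y}\le1$. Apply Markov's inequality.
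\end{proof}

We use this fact four times in each of at most $T$ epochs, which gives the failure probability $4Te^{-L}$. Fix an epoch $j$, complete or not.

\emph{Far frames.} At most $K$ coins of probability $\pi$ are tossed. So the final subspace $\W$ of the epoch has dimension at most $2\pi K+L=8rL/\eta+L$, and $\mathcal V:=\Ss+\W$ has dimension at most $d$. By Lemma \ref{far}, at most $rL$ good frames are added to $\W$. So the number of good far frames is at most $(2rL+2L)/\pi\le\eta K$.

\emph{Near frames.} Pad the pairs $(\w_s,\g_s)$ with zeros to length $K$. Step 4 of the tracker makes the left side of \eqref{orth} zero. Each certificate is also orthogonal to the current $\W$, so $\ip{\g_s}{\w_s}>1+\eps_0$ for every near frame. A good near frame has $\dist(\w_s,\mathcal V)\le1$.

Take $k=\lceil(8Z)^q\rceil\le2(8Z)^q$. Regularity and \eqref{Kdef} give
\[
2\beta_k\le\frac1{2Z},\qquad
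6k\beta_K(2+\ln K)\le\frac{24(8Z)^q}{2(8Z)^{q+2}}\le\frac1{4Z^2}.
\]
So the right side of \eqref{keybound} is at most $K(\alpha+1)d/Z=\eps_0\eta K/2$. Each good near frame contributes at least $\eps_0/2$ to the left side. There are therefore at most $\eta K$ of them.

\emph{Missed frames.} We have shown that at most $2\eta K$ selected frames of the epoch are good. By Fact \ref{coins}, the number of good frames missed in the epoch is at most
\[
2^j(4\eta K+2L)\le5\eta K2^j.
\]
If the epoch is complete, at least $(1-2\eta)K$ of its selected frames are bad. Fact \ref{coins} then gives $(1-2\eta)K\le2\cdot2^{-j}B+L$, and hence $B\ge2^jK/4$.

Let $J$ be the number of complete epochs. If $J=0$, every missed frame is selected and both claims hold. If $J\ge1$, then $2^JK\le8B$. The number of good missed frames is then at most
\[
\sum_{j=0}^J5\eta K2^j\le10\eta K2^J\le80\eta B .
\]
Also $2^J\le8T/K\le T$, so at most $K(J+1)\le KL$ frames are selected. \hfill$\square$

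\begin{remark}
The proof uses only $\|\g_s\|_*\le1$, condition \eqref{orth}, and $\ip{\g_s}{\w_s}\ge1+\eps_0/2$. The vectors $\p_\tau\circ\g_\tau/\bm\mu_{s-1}$ have norm at most $\alpha K$. So each certificate may be rounded toward zero with an error of dual norm up to $\eps_0/(2\alpha K^2)$. The required precision therefore does not compound from one update to the next.
\end{remark}

\section{Proofs of the Remaining Statements}

\begin{proof}[Proof of Corollary \ref{lowrank}]
Run only one tracker per level, on all of $[1,T]$. Output $\hat\el_t=\m_t$ if some tracker selects the frame. Otherwise output the best fit in the sum of the trackers' subspaces. Apply Lemma \ref{tracker} to each level, with an optimal $\Ss$. Selected frames now have zero loss, so \eqref{level} holds for $\I=[1,T]$ without its last term. This gives \eqref{dominate} with $\mathcal E$ empty, and we integrate as before.

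Each tracker selects at most $KL$ frames. Its subspace has dimension at most $K$ and changes only at those times. The rank of the output is thus at most $HKL(K+1)\le D^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anynorm}]
Take $q=1$ and $K=d$, and call a frame missed only if $\dist(\m_t,\W)>\alpha$. Then there are no near frames, which were the only place where $\beta_k$ or monotonicity was used. So Lemma \ref{tracker} still holds. A frame that is not missed at level $\nu_i$ has $F(\hat\x_t)\le\alpha\nu_i$. The argument of Appendix \ref{mainproof} now gives the claim with $A=2\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{recover}]
Let $\omega_i$ indicate whether entry $i$ of frame $t$ is overwritten. Put $\x_t=\m_t-\el_t$, $\bm z=\hat\el_t-\el_t$ and $\psi_i=\min\{|\bm z(i)|,2\}$. Since $|\x_t(i)|\le2\omega_i$,
\[
\|\hat\x_t\|_1-\|\x_t\|_1\ge\sum_i(1-2\omega_i)\psi_i=\int_0^2\sum_{i:|\bm z(i)|>a}(1-2\omega_i)\,da .
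\]
The vector $\bm z$ lies in $\hat\Ss_{t-1}+\operatorname{span}(\el_t)$, which is independent of the $\omega_i$. Add the all-ones vector to this subspace and apply Fact \ref{signs} to $\pm\bm z-a\bm1$. This shows that there are at most $(n+1)^{2(D+2)}$ possible sets $\{i:|\bm z(i)|>a\}$.

By Hoeffding's inequality and a union bound, with probability at least $1-\delta$, the sum of $\omega_i-\rho$ over each such set is at most $\xi n$, at all times $t$. The integral is then at least $(1-2\rho)\sum_i\psi_i-4\xi n$.

Now condition on the frames and apply conclusion 2 of Theorem \ref{main}, taking $\Ss_\I$ to be the span of the $\el_t$ in $\I$ whenever its dimension is at most $r$. Since $F(\x_t)\le2$, all but $\eps|\I|+D$ frames have $F(\hat\x_t)-F(\x_t)\le2\eps+2\delta$. Combining the two bounds proves the corollary.
\end{proof}

\end{document}
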